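\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\sj}{\sigma_{JL}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Vol}{Vol}

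\begin{document}
\title[Stable solutions on graphs]{Stable solutions of the Lane--Emden equation\\ on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stable solutions of the Lane--Emden equation on periodic weighted graphs, a class containing all Cayley graphs of polynomial growth. On the integer lattice, and on every virtually abelian group, we prove that nontrivial stable solutions exist if and only if the power is at least the Joseph--Lundgren exponent. This solves a problem left open by Guan. On every other group of polynomial growth, we show that nonexistence persists at that exponent and slightly beyond it.
\end{abstract}
\maketitle

\section{Introduction}

The theory of the Lane--Emden equation
\begin{equation}\label{LE}
\Delta u+|u|^{\sigma-1}u=0,\qquad \sigma>1,
\end{equation}
on $\R^N$, $N\geq3$, is organized around three thresholds. Positive supersolutions exist precisely when $\sigma>\frac N{N-2}$, and positive solutions precisely when $\sigma\geq\frac{N+2}{N-2}$ (see \cite{GS}, \cite{MiPo}). The third threshold concerns \emph{stable} solutions, those at which the second variation of the energy is nonnegative. It is the exponent of Joseph and Lundgren \cite{JL},
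\begin{equation}\label{JLexp}
\sj(N):=\begin{cases}+\infty&\text{if }N\leq10,\\[1mm]
1+\dfrac{4}{N-4-2\sqrt{N-1}}&\text{if }N\geq11.\end{cases}
\end{equation}
Farina \cite{Fa} proved that \eqref{LE} has a nontrivial stable solution on $\R^N$ if and only if $\sigma\geq\sj(N)$.

On graphs, the first threshold is now well understood. Gu, Huang and Sun \cite{GHS} ruled out positive supersolutions under a volume growth condition. Monticelli, Punzo and Somaglia \cite{MPS} treated potentials and general pseudo-metrics, by a test function argument in which one integrates by parts twice and controls the Laplacian of the distance. A sharp integral criterion was later found in \cite{GHHS}. The second threshold does not survive discretization. Hua and Li \cite{HL} found positive solutions on $\Z^N$ for $\sigma>\frac{N+2}{N-2}$, and Garay and Novoa \cite{GaNo} showed that they also exist slightly below this value.

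The third threshold has recently been considered by Guan \cite{Guan}. He proved that, on a graph with unit weights whose balls of radius $R$ have at most $CR^Q$ vertices, every stable solution of \eqref{LE} vanishes if $\sigma<\sj(Q)$. The existence of stable solutions on graphs for $\sigma\geq\sj(Q)$ is stated in \cite{Guan} as an open problem.

\smallskip

The purpose of this paper is to solve that problem. We prove that on $\Z^N$, $N\geq11$, there are positive stable solutions for every $\sigma\geq\sj(N)$, the endpoint included. We also determine all Cayley graphs of polynomial growth on which Guan's bound is attained: they are those of the virtually abelian groups. On the others, if the growth degree is $Q\geq11$, there is no nontrivial stable solution for $\sigma<\sj(Q)+\e$, with some $\e>0$. Thus the threshold for stability is not determined by volume growth. See Theorems \ref{t:non} and \ref{t:ex} and Corollary \ref{c:cayley}.

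Our nonexistence proof is built on the idea of \cite{MPS}, which has its origin in the method of Mitidieri and Pohozaev \cite{MiPo}: put the whole Laplacian on the test function, and compute it there by Taylor's formula. This first allows us to pass from the graph to its asymptotic cone, which is a Carnot group. On the cone we apply it to the powers of $u$ used in \cite{CR} and \cite{Fa}. As in the borderline case of \cite{MPS}, the error term lives on an annulus and remains bounded at the critical exponent. Here the boundedness does not force $u$ to vanish. It forces a blow-down of $u$ to be a power of a function $\varrho$ with
\[
|\nabla\varrho|=1,\qquad \Delta\varrho=\frac{Q-1}{\varrho},
\]
and we show that only Euclidean space carries such a function. For the use of blow-downs in the study of stable solutions, see \cite{DDWW}.

For existence we use barriers. In \cite{MPS}, a supersolution on $\Z^N$ is obtained by restricting a radial function to the lattice. This does not suffice here. The discretization error has relative size $|x|^{-2}$, which at infinity exceeds the relative gap between two radial solutions on $\R^N$. Moreover, at $\sigma=\sj(N)$ Hardy's inequality leaves no room at leading order. We therefore first remove the error at infinity to high order, by a two-scale expansion of the kind used in homogenization \cite{BLP}.

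\smallskip

In Section \ref{mb} we fix the setting. The main results are stated in Section \ref{mr}, and the nonexistence theorem is proved in Section \ref{proofnon}. Section \ref{ex} contains examples, and in Section \ref{optimal} we construct the stable solutions.

\section{Mathematical background}\label{mb}

\subsection{The graph setting}
A \emph{weighted graph} $(V,\omega,\mu)$ consists of a countably infinite set $V$, a function $\mu\colon V\to(0,\infty)$, and a symmetric function $\omega\colon V\times V\to[0,\infty)$ vanishing on the diagonal. We write $x\sim y$ if $\omega_{xy}>0$. Our graphs are connected and locally finite, and $d$ is the path distance. We fix $x_0\in V$ and put
\[
B_R:=\{x\in V\colon d(x,x_0)\leq R\},\qquad \Vol(\Omega):=\sum_{x\in\Omega}\mu(x).
\]
For $f\colon V\to\R$ let $\nabla_{xy}f:=f(y)-f(x)$ and
\[
\Delta f(x):=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\nabla_{xy}f,\qquad
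\mathcal E(f):=\frac12\sum_{x,y\in V}\omega_{xy}(\nabla_{xy}f)^2 .
\]
If $\varphi$ has finite support, then
\begin{equation}\label{ibp}
\sum_{V}(\Delta f)\varphi\,\mu=-\frac12\sum_{x,y\in V}\omega_{xy}\nabla_{xy}f\,\nabla_{xy}\varphi=\sum_Vf(\Delta\varphi)\,\mu .
\end{equation}

\begin{definition}
A solution $u\colon V\to\R$ of \eqref{LE} is \emph{stable} if
\begin{equation}\label{stab}
\sigma\sum_V|u|^{\sigma-1}\varphi^2\mu\leq\mathcal E(\varphi)\quad\text{ for every finitely supported }\varphi .
\end{equation}
\end{definition}
Throughout the paper $m:=\frac2{\sigma-1}$.

\subsection{Assumptions}
We suppose that
\begin{equation}\label{hyp}
\begin{aligned}
\text{(i) }&(V,\omega,\mu)\text{ is a connected, locally finite weighted graph};\\
\text{(ii) }&\text{a finitely generated, torsion-free, nilpotent group }\Gamma\text{ acts freely on }V,\\
&\text{with finitely many orbits, and preserves }\omega\text{ and }\mu .
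\end{aligned}
\end{equation}

\begin{remark}\label{r:gromov}
Every Cayley graph of an infinite group of polynomial growth, with unit weights, satisfies \eqref{hyp}. Indeed, by Gromov's theorem \cite{Gr} the group has a nilpotent subgroup $\Gamma$ of finite index, which may be taken torsion-free. We can choose $\Gamma$ abelian exactly when the group is virtually abelian.
\end{remark}

Let $V_0\subset V$ contain one point of each orbit. For a $\Gamma$-invariant function $f$ we set $\av f:=\Vol(V_0)^{-1}\sum_{V_0}f\mu$. If $a(x,y)$ is $\Gamma$-invariant and antisymmetric, then
\begin{equation}\label{anti}
\sum_{x\in V_0}\sum_{y\sim x}\omega_{xy}\,a(x,y)=0 .
\end{equation}
Hence $\Delta$ maps invariant functions to invariant functions of zero average. By the maximum principle, its kernel on this finite dimensional space consists of the constants. Therefore
\begin{equation}\label{fred}
\Delta\text{ is a bijection of the space of invariant functions of zero average.}
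\end{equation}

\subsection{The asymptotic cone}
We recall some classical facts (see \cite{Ra}, \cite{Gui}, \cite{Pa}, \cite{Br}). By Malcev's theorem, $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group. We identify this group with its Lie algebra $\n$ through the exponential map. The product $\xi\cdot\xi'$ is then polynomial, and $\xi^{-1}=-\xi$. Let $\n=\n^1\supset\n^2\supset\cdots$ be the lower central series, and choose subspaces $\g_i$ with $\n^i=\g_i\oplus\n^{i+1}$. We write $\xi=\sum_i\xi^{(i)}$ with $\xi^{(i)}\in\g_i$, fix a norm on each $\g_i$, and set
\[
\delta_h\xi:=\sum_ih^i\xi^{(i)},\qquad \|\xi\|:=\max_i|\xi^{(i)}|^{1/i},\qquad \B_R:=\{\xi\in\n\colon\|\xi\|<R\},
\]
\[
N:=\dim\g_1,\qquad Q:=\sum_ii\dim\g_i .
\]
Here $N$ is the rank of $\Gamma/[\Gamma,\Gamma]$. We have $N\leq Q$, with equality if and only if $\Gamma$ is abelian.

The group law $\xi\cdot_h\xi':=\delta_h(\delta_{1/h}\xi\cdot\delta_{1/h}\xi')$ is polynomial in $(h,\xi,\xi')$, so it extends to $h=0$. The group $\G:=(\n,\cdot_0)$ is a Carnot group with first layer $\g_1$ and homogeneous dimension $Q$. For every $h\geq0$, Lebesgue measure is bi-invariant for $\cdot_h$, and $\xi\mapsto\xi^{(1)}$ is a homomorphism onto $(\g_1,+)$.

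We normalize Lebesgue measure so that $\Gamma$ has covolume $\Vol(V_0)$. Splitting a bounded fundamental domain, we obtain a partition of $\n$ into bounded Borel sets $\Omega_x$, $x\in V$, with $|\Omega_x|=\mu(x)$ and $\Omega_{gx}=g\cdot\Omega_x$ for $g\in\Gamma$. For $f\colon V\to\R$, we denote by $\overline f$ the function on $\n$ equal to $f(x)$ on $\Omega_x$. By Guivarc'h's comparison of the word metric with $\|\cdot\|$,
\begin{equation}\label{guiv}
1+d(x,y)\asymp1+\|\xi^{-1}\cdot\xi'\|\qquad\text{ for }\xi\in\Omega_x,\ \xi'\in\Omega_y .
\end{equation}
In particular, $\Vol(B_R)\asymp R^Q$ for $R\geq1$.

\subsection{The rescaled Laplacian}
We use a harmonic realization of the graph, as in \cite{KS} and \cite{Is}. This is a map $\Phi\colon V\to\n$ with $\Phi(gx)=g\cdot\Phi(x)$ for $g\in\Gamma$, such that $\pi:=\Phi^{(1)}$ is harmonic. To construct it, take any equivariant map $\Phi_0$. The function $\Delta\Phi_0^{(1)}$ is invariant, and it has zero average by \eqref{anti}. By \eqref{fred} there is an invariant $b\colon V\to\g_1$ with $\Delta b=-\Delta\Phi_0^{(1)}$, and we set $\Phi:=\Phi_0\cdot b$.

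The increments $z_{xy}:=\Phi(x)^{-1}\cdot\Phi(y)$ are $\Gamma$-invariant and satisfy
\begin{equation}\label{harm}
z_{yx}=-z_{xy},\qquad\sum_{y\sim x}\omega_{xy}z^{(1)}_{xy}=0 .
\end{equation}
Since the graph is connected and $\Gamma$ is cocompact, the vectors $z_{xy}^{(1)}$, $x\sim y$, span $\g_1$. So there is a basis $e_1,\dots,e_N$ of $\g_1$ such that
\begin{equation}\label{cov}
\frac1{2\Vol(V_0)}\sum_{x\in V_0}\sum_{y\sim x}\omega_{xy}\,z_{xy}^{(1)}\otimes z_{xy}^{(1)}=\sum_{i=1}^Ne_i\otimes e_i .
\end{equation}
We use this basis to identify $\g_1$ with Euclidean space $\R^N$, and we put $j:=\max_{x\sim y}|z^{(1)}_{xy}|$. Let
\[
X_z\phi(\xi):=\frac d{dt}\phi(\xi\cdot_0tz)\Big|_{t=0},\qquad\nabla_0:=(X_{e_1},\dots,X_{e_N}),\qquad\Delta_0:=\sum_{i=1}^NX_{e_i}^2 .
\]
On functions of $\xi^{(1)}$ alone, $\nabla_0$ and $\Delta_0$ are the Euclidean gradient and Laplacian.

For a function $f(\xi,x)$ on $\n\times V$ which is $\Gamma$-invariant in $x$, and for $0<h\leq1$, we define
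\[
[f]_h(x):=f(\delta_h\Phi(x),x),\qquad
\Delta_hf(\xi,x):=\frac1{h^2\mu(x)}\sum_{y\sim x}\omega_{xy}\big[f(\xi\cdot_h\delta_hz_{xy},y)-f(\xi,x)\big].
\]
Then
\begin{equation}\label{resc}
\Delta[f]_h=h^2[\Delta_hf]_h .
\end{equation}
The next lemma takes the place of the bound on the Laplacian of the distance assumed in \cite{MPS}. Correctors of this kind are standard (see \cite{Al}, \cite{BLP}).

\begin{lemma}\label{l:corr}
There is a linear differential operator $\phi(\xi)\mapsto K\phi(\xi,x)$, with coefficients $\Gamma$-invariant in $x$ and with $\av K\phi=0$, such that for smooth $\phi$ the function $K_h\phi:=\phi+h^2K\phi$ satisfies
\begin{equation}\label{cons}
\Delta_hK_h\phi=\Delta_0\phi+O(h)\quad\text{ locally uniformly in }\xi .
\end{equation}
If $\phi$ depends only on $\xi^{(1)}$, which we then denote by $\xi$, then $K\phi$ is a combination of second derivatives of $\phi$ with coefficients independent of $\xi$, and
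\begin{equation}\label{cons2}
|\Delta_hK_h\phi-\Delta_0\phi|(\xi,x)\leq Ch\sup_{|\xi'-\xi|\leq jh}|D^3\phi(\xi')| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta_h(z):=\phi(\xi\cdot_hz)$ is smooth in $(h,\xi,z)$, and $\delta_hz=hz^{(1)}+h^2z^{(2)}+O(h^3)$. By Taylor's formula,
\[
\phi(\xi\cdot_h\delta_hz)-\phi(\xi)=h\,\Theta_h'(0)z^{(1)}+h^2\Big(X_{z^{(2)}}+\frac12X_{z^{(1)}}^2\Big)\phi(\xi)+O(h^3).
\]
Take $z=z_{xy}$, multiply by $\omega_{xy}$ and sum over $y$. The first term on the right disappears by \eqref{harm}. Thus $\Delta_h\phi=E\phi+O(h)$, where
\[
E\phi(\xi,x):=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\Big(X_{z_{xy}^{(2)}}+\frac12X^2_{z_{xy}^{(1)}}\Big)\phi(\xi).
\]
By \eqref{anti} and \eqref{cov}, $\av E\phi=\Delta_0\phi$. Using \eqref{fred}, we define $K\phi(\xi,\cdot)$ as the invariant solution of zero average of
\begin{equation}\label{cell}
\Delta\big(K\phi(\xi,\cdot)\big)=\Delta_0\phi(\xi)-E\phi(\xi,\cdot).
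\end{equation}
Then $\Delta_h(h^2K\phi)=\Delta_0\phi-E\phi+O(h)$, which gives \eqref{cons}. For functions of $\xi^{(1)}$, the translation by $\delta_hz_{xy}$ is the Euclidean translation by $hz_{xy}^{(1)}$, and $X_{z^{(2)}}\phi=0$. Both remainders are then bounded by the right hand side of \eqref{cons2}.
\end{proof}

\section{Main results}\label{mr}

\begin{theorem}\label{t:non}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] If $1<\sigma<\sj(Q)$, then every stable solution of \eqref{LE} in $V$ vanishes identically.
\item[(b)] If $\Gamma$ is not abelian and $Q\geq11$, then there is $\e>0$, depending only on the weighted graph, such that the same holds for $1<\sigma<\sj(Q)+\e$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:ex}
Assume \eqref{hyp}, and let $N\geq11$ and $\sigma\geq\sj(N)$. Let $U$ be the radial solution of \eqref{LE} in $\R^N$ with $U(0)=1$. There are $h_0,C>0$ such that, for every $h\in(0,h_0)$, equation \eqref{LE} has a positive stable solution $u_h$ in $V$ with
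\begin{equation}\label{close}
\big|u_h(x)-h^mU(h\pi(x))\big|\leq Ch^{m+1}\big(1+h|\pi(x)|\big)^{-m-\frac12}\quad\text{ for all }x\in V .
\end{equation}
\end{theorem}

Since $N=Q$ when $\Gamma$ is abelian, the two theorems and Remark \ref{r:gromov} give the following dichotomy.

\begin{corollary}\label{c:cayley}
Consider any Cayley graph of a group of polynomial growth of degree $Q\geq11$.
\begin{itemize}
\item[(i)] If the group is virtually abelian, then \eqref{LE} has a nontrivial stable solution if and only if $\sigma\geq\sj(Q)$.
\item[(ii)] Otherwise, there is $\e>0$ such that \eqref{LE} has no nontrivial stable solution for $1<\sigma<\sj(Q)+\e$.
\end{itemize}
\end{corollary}

\begin{remark}
(i) For unit weights, Theorem \ref{t:non}(a) is contained in Guan's theorem \cite{Guan}. We obtain it on the way to part (b). The new statements are Theorem \ref{t:non}(b) and Theorem \ref{t:ex}.

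\noindent(ii) In Theorem \ref{t:non} no condition is imposed on the sign or on the growth of the solution.

\noindent(iii) The number $\e$ comes from a compactness argument and is not explicit. For nonabelian $\Gamma$, we do not decide the range $\sj(Q)+\e\leq\sigma<\sj(N)$.
\end{remark}

\section{Proof of Theorem \ref{t:non}}\label{proofnon}

We start with the equation on the Carnot group $\G$. We denote by $W^{1,2}_\loc$ the space of $f\in L^2_\loc(\G)$ with $\nabla_0f\in L^2_\loc$, and we use its standard properties (see \cite{Fo}, \cite{GN}, \cite{BLU}). These are the density of smooth functions, the chain rule for piecewise $C^1$ Lipschitz functions, the compact embedding into $L^2_\loc$, and the estimate
\begin{equation}\label{lip}
|f(\xi)-f(\xi')|\leq C\|\nabla_0f\|_{L^\infty}\|\xi^{-1}\cdot_0\xi'\|\quad\text{ for a.e. }\xi,\xi' .
\end{equation}
Moreover, $\Delta_0$ is hypoelliptic. Thus, if $\Delta_0f=0$ in $\G$, then $f$ is smooth and $\sup_{\B_1}|\partial^\alpha f|\leq C_\alpha\|f\|_{L^2(\B_2)}$ for every multi-index $\alpha$. Applying this to $f\circ\delta_R$ gives
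\begin{equation}\label{interior}
\sup_{\B_R}|\partial^\alpha f|\leq C_\alpha R^{-[\alpha]}\Big(R^{-Q}\int_{\B_{2R}}f^2\Big)^{\frac12},
\end{equation}
where the weighted order $[\alpha]$ counts each derivative along $\g_i$ exactly $i$ times.

A \emph{weak solution} on $\G$ is a function $u\in W^{1,2}_\loc\cap L^{\sigma+1}_\loc$ with $\Delta_0u+|u|^{\sigma-1}u=0$ in the sense of distributions. It is \emph{stable} if
\[
\mathcal S_u(\phi):=\int\big(|\nabla_0\phi|^2-\sigma|u|^{\sigma-1}\phi^2\big)\geq0\quad\text{ for all }\phi\in C_c^\infty(\G).
\]
By density, every compactly supported $\phi\in W^{1,2}_\loc\cap L^{\sigma+1}_\loc$ is admissible, both in the equation and in this inequality.

\begin{proposition}\label{p:carnot}
Suppose that $\G$ carries a stable weak solution $u\not\equiv0$. Then $\sigma\geq\sj(Q)$. If $\sigma=\sj(Q)$, then $N=Q$.
\end{proposition}

\begin{proof}
Set
\[
\beta_*:=\sigma+\sqrt{\sigma(\sigma-1)},\qquad q_*:=\sigma-1+2\beta_* .
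\]
The quantity $\kappa:=\beta^2/(2\beta-1)$ increases from $1$ to $\sigma$ as $\beta$ runs over $[1,\beta_*]$. Furthermore,
\[
mq_*=2+2m\beta_*=2m+6+2\sqrt{2m+4}.
\]
Comparing with \eqref{JLexp}, we see that $mq_*>Q$ if $\sigma<\sj(Q)$, and $mq_*=Q$ if $\sigma=\sj(Q)$.

\smallskip

\emph{Step 1: the test function estimate.} Fix $\psi\in C_c^\infty(\B_2)$ with $0\leq\psi\leq1$ and $\psi=1$ on $\B_1$, and an integer $s\geq1+m\beta_*$. Let $\psi_R:=\psi\circ\delta_{1/R}$ and $\eta:=\psi_R^s$. Then $|\nabla_0\eta|^2+|\Delta_0\eta^2|$ vanishes outside $\B_{2R}\setminus\B_R$ and is at most $CR^{-2}\psi_R^{2s-2}$.

For $\beta\in[1,\beta_*]$ and $M>0$, define
\[
F(t):=|t|\min\{|t|,M\}^{\beta-1},\qquad G(t):=\int_0^tF'^2,\qquad H(t):=\int_0^tG .
\]
For $0\leq t\leq M$ we have $G(t)=\kappa t^{2\beta-1}$. For $t>M$ we have $G(t)=\kappa M^{2\beta-1}+M^{2\beta-2}(t-M)\leq\kappa M^{2\beta-2}t$. Hence
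\[
0\leq H(t)\leq tG(t)\leq\kappa F(t)^2\quad\text{ for all }t\in\R .
\]
We test the equation with $G(u)\eta^2$ and integrate by parts a second time, obtaining
\[
\int|\nabla_0F(u)|^2\eta^2=\int|u|^{\sigma-1}uG(u)\eta^2+\int H(u)\Delta_0\eta^2 .
\]
Also,
\[
\int|\nabla_0(F(u)\eta)|^2=\int|\nabla_0F(u)|^2\eta^2+\int F(u)^2\Big(|\nabla_0\eta|^2-\frac12\Delta_0\eta^2\Big).
\]
Together, these give
\begin{equation}\label{key}
\mathcal S_u(F(u)\eta)+(\sigma-\kappa)\int|u|^{\sigma-1}F(u)^2\eta^2\leq\frac{C_0}{R^2}\int_{\B_{2R}\setminus\B_R}F(u)^2\psi_R^{2s-2},
\end{equation}
with $C_0$ independent of $u$, $M$ and $R$. All the integrals are finite, since $F(u)\leq M^{\beta-1}|u|$.

Let $\beta<\beta_*$. The part of the last integral where $(\sigma-\kappa)|u|^{\sigma-1}\psi_R^2\geq2C_0R^{-2}$ is absorbed by half of the second term on the left. Elsewhere $|u|\psi_R^m\leq CR^{-m}$, so that $F(u)^2\psi_R^{2s-2}\leq CR^{-2m\beta}$. Thus both terms on the left of \eqref{key} are at most $CR^{Q-2-2m\beta}$. Letting $M\to\infty$, and using H\"older's inequality for $q<\sigma+1$, we find
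\begin{equation}\label{farina}
\int_{\B_R}|u|^q\leq C_qR^{Q-mq}\quad\text{ for }0<q<q_*,\qquad\int_{\B_R}|\nabla_0u|^2\leq CR^{Q-2-2m}.
\end{equation}
The gradient bound comes from the case $\beta=1$. The constants do not depend on $u$ or $R$. If $\sigma<\sj(Q)$, we choose $q<q_*$ with $mq>Q$ and let $R\to\infty$, which gives $u\equiv0$. This proves the first assertion.

\smallskip

\emph{Step 2: the borderline case.} From now on $\sigma=\sj(Q)$ and $\beta=\beta_*$, so that $\kappa=\sigma$ and $2m\beta=Q-2$. Since $2\beta<q_*$, by \eqref{farina} the quantity
\[
I(R):=\frac1{R^2}\int_{\B_{2R}}|u|^{2\beta}
\]
is bounded. Since $\sigma-1+\beta<q_*$, the formula
\[
T_u(\phi):=\int|u|^\beta\big(\Delta_0\phi+\sigma|u|^{\sigma-1}\phi\big)
\]
defines a distribution. We claim that there is a weak solution $v\not\equiv0$, belonging to $L^q_\loc$ for all $q<q_*$, with $T_v=0$.

Let $\phi\in C_c^\infty(\B_R)$. By \eqref{key}, $\mathcal S_u(F(u)\eta)\leq C_0I(R)$. The Cauchy--Schwarz inequality for the nonnegative quadratic form $\mathcal S_u$ then yields
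\[
\Big|\int F(u)\big(\Delta_0\phi+\sigma|u|^{\sigma-1}\phi\big)\Big|^2\leq\mathcal S_u(F(u)\eta)\,\mathcal S_u(\phi)\leq C_0I(R)\int|\nabla_0\phi|^2 .
\]
Let $M\to\infty$, and then $R\to\infty$. With $\ell:=\liminf_{R\to\infty}I(R)<\infty$, we get
\begin{equation}\label{dual}
|T_u(\phi)|^2\leq C_0\ell\int|\nabla_0\phi|^2\quad\text{ for all }\phi\in C_c^\infty(\G).
\end{equation}
If $\ell=0$, we take $v=u$.

Suppose that $\ell>0$. The functions $u_R:=R^mu\circ\delta_R$ are stable weak solutions, so they satisfy \eqref{farina}. Along a sequence $R\to\infty$ they converge in $L^2_\loc$, and hence in $L^q_\loc$ for every $q<q_*$, to a weak solution $v$. Since $\int_{\B_2}|u_R|^{2\beta}=I(R)$, we have $v\not\equiv0$. By \eqref{dual}, there is $Y\in L^2(\G;\R^N)$ with $T_u(\phi)=\int Y\cdot\nabla_0\phi$. A change of variables gives
\[
T_{u_R}(\phi)=\int Y\cdot\nabla_0\phi_R,\qquad\phi_R:=R^{-\frac{Q-2}2}\phi\circ\delta_{1/R}.
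\]
The fields $\nabla_0\phi_R$ are bounded in $L^2$ and tend to zero uniformly, so they tend to zero weakly in $L^2$. Hence $T_v=0$, and the claim is proved.

\smallskip

\emph{Step 3: a first order equation.} Let $\Theta\in C^2(\R)$ have bounded first and second derivatives. Testing the equation for $v$ with $\Theta'(v)\phi$ shows that, as distributions,
\begin{equation}\label{chain}
\Delta_0\Theta(v)=\Theta''(v)|\nabla_0v|^2-\Theta'(v)|v|^{\sigma-1}v .
\end{equation}
Choose even functions $\Theta_k\in C^2(\R)$ with $\Theta_k(0)=0$, whose second derivatives are nonnegative, compactly supported, and increase to $\beta(\beta-1)|t|^{\beta-2}$ for $t\neq0$. Recall that $\nabla_0v=0$ a.e. on $\{v=0\}$. For $0\leq\phi\in C_c^\infty(\G)$, monotone and dominated convergence in \eqref{chain} give
\[
\beta(\beta-1)\int_{\{v\neq0\}}|v|^{\beta-2}|\nabla_0v|^2\phi=\int|v|^\beta\Delta_0\phi+\beta\int|v|^{\sigma-1+\beta}\phi=(\beta-\sigma)\int|v|^{\sigma-1+\beta}\phi,
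\]
where the last equality is $T_v(\phi)=0$. Since $\beta-\sigma=\beta(\beta-1)/(2\beta-1)$, it follows that
\begin{equation}\label{eik}
|\nabla_0v|^2=c|v|^{\sigma+1}\quad\text{ a.e.},\qquad c:=\frac1{2\beta-1}.
\end{equation}

\smallskip

\emph{Step 4: rigidity.} For $\tau>0$ let $\Theta_\tau(t):=(t^2+\tau^2)^{-1/m}$ and $w_\tau:=\Theta_\tau(v)$. By \eqref{eik}, $|\nabla_0w_\tau^{1/2}|\leq\sqrt c/m$. The functions $w_\tau$ are uniformly bounded on a set of positive measure, because $v\not\equiv0$. So \eqref{lip} gives $w_\tau\leq C(1+\|\xi\|)^2$ with $C$ independent of $\tau$. In particular $v\neq0$ a.e., and $w_\tau$ increases to $|v|^{1-\sigma}$ as $\tau\to0$.

We have $|\Theta_\tau'(t)|\leq C|t|^{-\sigma}$ and $|\Theta_\tau''(t)|\leq C|t|^{-\sigma-1}$. By \eqref{chain} and \eqref{eik}, the functions $\Delta_0w_\tau$ are therefore uniformly bounded, and they converge a.e. to $(\sigma-1)(c\sigma+1)$. The gradients $\nabla_0w_\tau$ are locally uniformly bounded and also converge a.e. Passing to the limit, we find that $w:=\frac{m^2}c|v|^{1-\sigma}$ satisfies
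\begin{equation}\label{cone}
0\leq w\leq C(1+\|\xi\|)^2,\qquad|\nabla_0w|^2=4w,\qquad\Delta_0w=2m(\sigma+2\beta-1)=2Q .
\end{equation}

Now apply \eqref{interior} to $f=w-\frac QN|\xi^{(1)}|^2$ and let $R\to\infty$. All derivatives of $w$ of weighted order at least $3$ vanish. So $w$ is the sum of a polynomial of degree at most two in $\xi^{(1)}$ and a linear function of $\xi^{(2)}$. The latter is zero, since $w\geq0$. Let $\langle\Pi\xi^{(1)},\xi^{(1)}\rangle$ be the quadratic part of $w$, where $\Pi$ is a symmetric $N\times N$ matrix. The two equations in \eqref{cone} give $\Pi^2=\Pi$ and $\operatorname{tr}\Pi=Q$. Hence $Q\leq N$, that is, $Q=N$.
\end{proof}

We now transfer stable solutions from the graph to its cone.

\begin{proposition}\label{p:transfer}
Let $\sigma_k\to\sigma\in(1,\infty)$. Suppose that, for each $k$, equation \eqref{LE} with exponent $\sigma_k$ has a stable solution $u_k\not\equiv0$ in $V$. Then $\G$ carries a nontrivial stable weak solution with exponent $\sigma$.
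\end{proposition}

\begin{proof}
Let $m_k:=2/(\sigma_k-1)$. The constants below do not depend on $k$.

\smallskip

\emph{Step 1: estimates on the graph.} Taking in \eqref{stab} the indicator function of a vertex, we get $|u_k|\leq C$. For finitely supported $\eta$ we have
\[
\big(\nabla_{xy}(u_k\eta)\big)^2=\nabla_{xy}u_k\,\nabla_{xy}(u_k\eta^2)+u_k(x)u_k(y)(\nabla_{xy}\eta)^2 .
\]
Hence, by \eqref{stab} and \eqref{ibp},
\[
\sigma_k\sum_V|u_k|^{\sigma_k+1}\eta^2\mu\leq\mathcal E(u_k\eta)\leq\sum_V|u_k|^{\sigma_k+1}\eta^2\mu+\frac12\sum_{x,y\in V}\omega_{xy}u_k(x)^2(\nabla_{xy}\eta)^2 .
\]
For $R\geq2$, choose a function $\eta$ of $d(\cdot,x_0)$ which equals $1$ on $B_{R+1}$, vanishes outside $B_{3R-1}$, and has $|\nabla_{xy}\eta|\leq C/R$ for $x\sim y$. We obtain
\begin{equation}\label{cacc}
\sum_{B_R}|u_k|^{\sigma_k+1}\mu+\sum_{x\in B_R}\sum_{y\sim x}\omega_{xy}(\nabla_{xy}u_k)^2\leq\frac C{R^2}\sum_{B_{3R}}u_k^2\,\mu .
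\end{equation}
Put
\[
a_k(R):=R^{2m_k-Q}\sum_{B_R}u_k^2\,\mu,\qquad\theta_k:=\frac2{\sigma_k+1}<1 .
\]
By \eqref{cacc} and H\"older's inequality, $a_k(R)\leq Ca_k(3R)^{\theta_k}$. We iterate this and use $a_k(3^iR)\leq C(3^iR)^{2m_k}$. As $i\to\infty$, we get $a_k(R)\leq C$ for all $R\geq2$.

\smallskip

\emph{Step 2: rescaling.} For $k\geq2$, let $A_k:=\sup_{R\geq k}a_k(R)$, so that $0<A_k\leq C$. Choose $R_k\geq k$ with $a_k(R_k)\geq A_k/2$, and set
\[
h=h_k:=\frac1{R_k},\qquad\lambda_k:=A_k^{\frac{\sigma_k-1}2},\qquad v_k:=A_k^{-\frac12}h^{-m_k}\,\overline{u_k}\circ\delta_{1/h}.
\]
By \eqref{guiv} and \eqref{cacc}, there is $r_0>0$ such that, for all $r\geq1$,
\begin{equation}\label{vk}
\int_{\B_{r_0}}v_k^2\geq\frac12,\qquad\int_{\B_r}v_k^2\leq Cr^{Q-2m_k},\qquad\lambda_k\int_{\B_r}|v_k|^{\sigma_k+1}\leq C_r .
\end{equation}
We claim that, for $g\in\B_1$,
\begin{equation}\label{transl}
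\int_{\B_r}|v_k(\xi\cdot_hg)-v_k(\xi)|^2\,d\xi\leq C_r(h+\|g\|)^2 .
\end{equation}
Let $g':=\delta_{1/h}g$, and fix $x\in V_0$ and $\zeta\in\Omega_x$. By \eqref{guiv}, $\zeta\cdot g'\in\Omega_{x'}$ for a vertex $x'$ joined to $x$ by a path $x=y_0\sim\dots\sim y_n=x'$ of length $n\leq C(1+\|g\|/h)$. For every $a\in\Gamma$,
\[
|\overline{u_k}(a\cdot\zeta\cdot g')-\overline{u_k}(a\cdot\zeta)|^2\leq n\sum_{i=0}^{n-1}\big(u_k(ay_{i+1})-u_k(ay_i)\big)^2 .
\]
Sum this over all $a$ with $ax\in B_{Cr/h}$. For fixed $i$ the vertices $ay_i$ are distinct, and they lie in $B_{C'r/h}$. By \eqref{cacc} and the definition of $A_k$, the sum is at most $C_rn^2A_kh^{2+2m_k-Q}$. Integrating over $\zeta\in\Omega_x$, summing over $x\in V_0$ and rescaling, we get \eqref{transl}.

Let $0\leq\chi_\tau\in C_c^\infty(\B_\tau)$ have integral $1$, where $0<\tau<1$, and set
\[
v_k^\tau(\xi):=\int v_k(\xi\cdot_hg)\chi_\tau(g)\,dg=\int v_k(\xi')\chi_\tau(\xi^{-1}\cdot_h\xi')\,d\xi' .
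\]
For fixed $\tau$ these functions are bounded in $C^1_\loc$. By \eqref{transl}, $\|v_k^\tau-v_k\|_{L^2(\B_r)}\leq C_r(h_k+\tau)$. Therefore, along a subsequence, $v_k\to v$ in $L^2_\loc$ and a.e., and $\lambda_k\to\lambda\in[0,\infty)$. By \eqref{vk}, $v\not\equiv0$. Inequality \eqref{transl} passes to the limit, with $h=0$, and the choice $g=te_i$, $t\to0$, shows that $v\in W^{1,2}_\loc$.

\smallskip

\emph{Step 3: the limit equation.} Let $\phi\in C_c^\infty(\G)$ and $\varphi_k:=[K_h\phi]_h$, which has finite support. If $\xi\in\delta_h\Omega_x$, then $\xi=\delta_h\Phi(x)\cdot_h\delta_h\zeta$ with $\zeta$ in a fixed bounded set. So, by \eqref{resc} and Lemma \ref{l:corr},
\[
\overline{\varphi_k}\circ\delta_{1/h}\to\phi,\qquad h^{-2}\,\overline{\Delta\varphi_k}\circ\delta_{1/h}\to\Delta_0\phi
\]
uniformly, with supports in a fixed ball. Moving the Laplacian onto $\varphi_k$ by \eqref{ibp}, we have
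\[
\sum_V\big(u_k\Delta\varphi_k+|u_k|^{\sigma_k-1}u_k\varphi_k\big)\mu=0,\qquad\sigma_k\sum_V|u_k|^{\sigma_k-1}\varphi_k^2\,\mu\leq-\sum_V\varphi_k(\Delta\varphi_k)\mu .
\]
Multiply the equality by $A_k^{-1/2}h^{Q-m_k-2}$ and the inequality by $h^{Q-2}$. By \eqref{vk}, the functions $\lambda_k|v_k|^{\sigma_k}$ are locally bounded in $L^{1+1/\sigma_k}$, hence locally equi-integrable. Vitali's theorem and Fatou's lemma give
\[
\int\big(v\Delta_0\phi+\lambda|v|^{\sigma-1}v\phi\big)=0,\qquad\sigma\lambda\int|v|^{\sigma-1}\phi^2\leq\int|\nabla_0\phi|^2 .
\]
If $\lambda=0$, then $\Delta_0v=0$, while $r^{-Q}\int_{\B_r}v^2\leq Cr^{-2m}$ by \eqref{vk}. Then \eqref{interior} gives $v\equiv0$, a contradiction. So $\lambda>0$, and $v\in L^{\sigma+1}_\loc$ by \eqref{vk} and Fatou's lemma. The function $\lambda^{1/(\sigma-1)}v$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
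Part (a) follows from Proposition \ref{p:transfer}, applied to a constant sequence, and Proposition \ref{p:carnot}. Suppose that (b) fails. Then there are nontrivial stable solutions with exponents $\sigma_k<\sj(Q)+\frac1k$. By (a), $\sigma_k\to\sj(Q)$. The two propositions give $N=Q$, so $\Gamma$ is abelian, contrary to the hypothesis.
\end{proof}

\section{Examples}\label{ex}

\begin{example}
Consider the lattice $\Z^N$ with $\mu\equiv1$ and with $\omega_{xy}=1$ for nearest neighbours. Here $Q=N$, and we can take $\pi(x)=x$. Equation \eqref{LE} has a nontrivial stable solution if and only if $N\geq11$ and $\sigma\geq\sj(N)$. In that case, \eqref{close} and \eqref{Uasym} below show that there are infinitely many positive ones, with
\[
\lim_{|x|\to\infty}|x|^mu(x)=\big(m(N-2-m)\big)^{\frac1{\sigma-1}} .
\]
For instance, $\Delta u+u^2=0$ has a positive stable solution on $\Z^N$ exactly when $N\geq16$. The same threshold holds for every connected, locally finite, $\Z^N$-periodic weighted graph.
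\end{example}

\begin{example}
Let $\mathbb H_n$ be the discrete Heisenberg group with $2n$ generators, for which $N=2n$ and $Q=2n+2$. If $n\geq6$, then on any of its Cayley graphs positive stable solutions exist for $\sigma\geq\sj(2n)$, while there is no nontrivial one for $\sigma<\sj(2n+2)+\e$.

The groups $\Z^{17}$ and $\Z^{13}\times\mathbb H_1$ both have $\Vol(B_R)\asymp R^{17}$, and $\sj(17)=\frac95$. For $\sigma=\frac95$, and for all slightly larger $\sigma$, the first has positive stable solutions and the second has only the trivial stable solution.
\end{example}

\section{Optimality of the Joseph--Lundgren exponent}\label{optimal}

In this section we prove Theorem \ref{t:ex}, so $N\geq11$ and $\sigma\geq\sj(N)$. All functions on $\n$ will depend only on the first layer. We therefore write $\xi\in\R^N$ for $\xi^{(1)}$, and $\Delta_0$ is the Euclidean Laplacian. Let $r:=|\xi|$ and $\rho:=1+r$. Fix a smooth radial function $\chi$, with $0\leq\chi\leq1$, equal to $0$ for $r\leq1$ and to $1$ for $r\geq2$. The symbol $O^*(f)$ denotes a quantity bounded by $Cf\log^C(2+r)$, with $C$ independent of $\xi$, $x$ and small $h$.

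Put $P(a):=a(N-2-a)$, so that $-\Delta_0r^{-a}=P(a)r^{-a-2}$. The singular solution of \eqref{LE} in $\R^N\setminus\{0\}$ is $U_\infty:=P(m)^{1/(\sigma-1)}r^{-m}$, and
\[
\sigma U_\infty^{\sigma-1}=\Lambda r^{-2},\qquad\Lambda:=(m+2)(N-2-m).
\]
Our assumption on $\sigma$ reads $m\leq\frac{N-4}2-\sqrt{N-1}$. It implies
\[
\Lambda=\frac{N^2}4-\Big(\frac{N-4}2-m\Big)^2\leq\frac{(N-2)^2}4 .
\]
Let $\gamma$ be the smaller root of $P(\gamma)=\Lambda$. Since $m+2<\frac{N-2}2$ and $P(m+2)<\Lambda$, we have $\gamma>m+2$.

We use the following classical result (see \cite{JL}, \cite{Li}, \cite{Wa}, \cite{GNW}). The function $U$ is smooth and positive on $\R^N$, and $w:=U_\infty-U$ satisfies
\begin{equation}\label{Uasym}
w>0\ \text{ for }r>0,\qquad w\leq Cr^{-\gamma}\log r\ \text{ for }r\geq2 .
\end{equation}
In particular $U\asymp\rho^{-m}$. Apply interior elliptic estimates on dyadic annuli, first to the equation for $U$, and then to the linear equation
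\[
\Delta_0w+\sigma\Big(\int_0^1(U+tw)^{\sigma-1}dt\Big)w=0 .
\]
We obtain, for every $k$,
\begin{equation}\label{Uder}
|D^kU|\leq C_k\rho^{-m-k}\ \text{ in }\R^N,\qquad D^kw=O^*(r^{-\gamma-k})\ \text{ for }r\geq1 .
\end{equation}

We first construct a strict supersolution of the linearized equation.

\begin{lemma}\label{l:Z}
There are $c_0>0$ and $Z\in C^\infty(\R^N)$ such that $Z\asymp\rho^{-\gamma}$, $|D^kZ|\leq C_k\rho^{-\gamma-k}$, and
\[
-\Delta_0Z-\sigma U^{\sigma-1}Z\geq c_0\rho^{-\gamma-\frac52}\quad\text{ in }\R^N .
\]
\end{lemma}

\begin{proof}
Choose $\alpha\in\{\frac14,\frac12\}$ so that $b:=P(\gamma+\alpha)-\Lambda=\alpha(N-2-2\gamma-\alpha)$ is not zero. For small $\tau>0$, set
\[
Z:=(1-\chi)(r^2+\tau^2)^{-\frac\gamma2}+\chi\big(r^{-\gamma}+\tau b\,r^{-\gamma-\alpha}\big).
\]
The bounds on $Z$ and on its derivatives are clear. By \eqref{Uasym}, $\sigma U^{\sigma-1}r^2<\Lambda$ everywhere.

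For $r\leq1$ we have
\[
-\Delta_0Z=\Big(\frac\Lambda{r^2+\tau^2}+\frac{\gamma(\gamma+2)\tau^2}{(r^2+\tau^2)^2}\Big)Z>\sigma U^{\sigma-1}Z
\]
if $\tau$ is small. On $1\leq r\leq2$, $Z$ tends to $r^{-\gamma}$ in $C^2$ as $\tau\to0$, and $-\Delta_0r^{-\gamma}>\sigma U^{\sigma-1}r^{-\gamma}$. So the strict inequality holds there too. Finally, for $r\geq2$,
\[
-\Delta_0Z-\sigma U^{\sigma-1}Z\geq-\Delta_0Z-\Lambda r^{-2}Z=\tau b^2r^{-\gamma-\alpha-2}.\qedhere
\]
\end{proof}

Next we construct an approximate solution whose error is controlled by Lemma \ref{l:Z}.

\begin{lemma}\label{l:W}
There is $C_1>0$ such that, for all small $h$, there is a positive function $W(\xi,x)$, $\Gamma$-invariant in $x$, with
\[
|W-U|\leq C_1h\rho^{-m-\frac12},\qquad|\Delta_hW+W^\sigma|\leq C_1h\rho^{-\gamma-\frac52}\quad\text{ in }\R^N\times V .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a formal solution at infinity.} Let $\A_a$ be the space of finite sums of functions $r^{-a}(\log r)^iY(\xi/r)$, where $i\geq0$ is an integer and $Y$ is a polynomial. Differentiation maps $\A_a$ into $\A_{a+1}$, and $\A_a\A_{a'}\subset\A_{a+a'}$. We claim that
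\begin{equation}\label{onto}
\Delta_0+\Lambda r^{-2}\colon\A_a\to\A_{a+2}\quad\text{ is onto.}
\end{equation}
Indeed, a polynomial restricted to the sphere is a finite sum of spherical harmonics. If $Y$ is a spherical harmonic of degree $l$ and $q$ is a polynomial, the image of $r^{-a}q(\log r)Y$ is
\[
r^{-a-2}\Big[q''+(N-2-2a)q'+\big(\Lambda-P(a)-l(l+N-2)\big)q\Big](\log r)\,Y .
\]
A nonzero ordinary differential operator with constant coefficients maps the polynomials onto themselves, and \eqref{onto} follows.

The Taylor expansion of $\Delta_h$ is $\sum_{i\geq0}h^{i-2}L_i$, where $L_0$ is the graph Laplacian in the variable $x$ and
\[
L_if(\xi,x):=\frac1{i!\,\mu(x)}\sum_{y\sim x}\omega_{xy}\big(z_{xy}^{(1)}\cdot\nabla_\xi\big)^if(\xi,y),\qquad i\geq1 .
\]
If $f$ does not depend on $x$, then $L_0f=L_1f=0$ by \eqref{harm}, and $L_2f=Ef$ has average $\Delta_0f$. For general $f$ we write $f=f^0+f^\perp$, with $f^0:=\av f$.

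We look for functions $\psi_k(\xi,x)$, invariant in $x$, with $\psi_0=U_\infty$ and $\psi_k(\cdot,x)\in\A_{m+k}$, such that $\psi=\sum_kh^k\psi_k$ solves $\Delta_h\psi+\psi^\sigma=0$ as a formal series in $h$. The coefficient of $h^{-2}$ vanishes, and so does that of $h^{-1}$ if we take $\psi_1^\perp=0$. The coefficient of $h^0$ is then
\[
L_0\psi_2+EU_\infty+U_\infty^\sigma=L_0\psi_2+EU_\infty-\Delta_0U_\infty .
\]
By \eqref{cell}, it vanishes if we take $\psi_2^\perp=KU_\infty$. For $k\geq1$, the coefficient of $h^k$ is
\begin{equation}\label{coef}
L_0\psi_{k+2}^\perp+L_1\psi_{k+1}^\perp+\big(L_2+\Lambda r^{-2}\big)\psi_k+\mathcal R_k .
\end{equation}
Here $\mathcal R_k$ depends only on $\psi_0,\dots,\psi_{k-1}$. It is a linear combination of the terms $L_i\psi_{k+2-i}$, $3\leq i\leq k+2$, and of products $U_\infty^\sigma\prod_\nu(\psi_{k_\nu}/U_\infty)$ with $1\leq k_\nu<k$ and $\sum_\nu k_\nu=k$. So $\mathcal R_k(\cdot,x)\in\A_{m+k+2}$.

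Suppose that $\psi_0,\dots,\psi_{k-1}$, $\psi_k^\perp$ and $\psi_{k+1}^\perp$ have been chosen. The average of \eqref{coef} is $(\Delta_0+\Lambda r^{-2})\psi_k^0$ plus a known element of $\A_{m+k+2}$. By \eqref{onto}, we can choose $\psi_k^0\in\A_{m+k}$ so that this average vanishes. By \eqref{fred}, we can then choose $\psi_{k+2}^\perp$, with $\psi_{k+2}^\perp(\cdot,x)\in\A_{m+k+2}$, so that \eqref{coef} vanishes. This defines all the $\psi_k$.

Fix an integer $J\geq\gamma-m+2$, and let $\Psi:=\sum_{k=1}^Jh^k\psi_k$. For $r\geq1$ we have $\Psi=O^*(hr^{-m-1})$, so that $|\Psi|\leq\frac12U$ for small $h$. Expand $\Delta_h(U_\infty+\Psi)$ and $(U_\infty+\Psi)^\sigma$ by Taylor's formula up to the order $h^{J-2}$. All the coefficients cancel, and the remainders give
\begin{equation}\label{resid}
\Delta_h(U_\infty+\Psi)+(U_\infty+\Psi)^\sigma=O^*\big(h^{J-1}r^{-m-J-1}\big)=O^*\big(hr^{-\gamma-3}\big)\quad\text{ for }r\geq1 .
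\end{equation}

\smallskip

\emph{Step 2: gluing.} Define
\[
\Xi:=U_\infty+\Psi-K_hU_\infty=h\psi_1^0+h^2\psi_2^0+\sum_{k=3}^Jh^k\psi_k,\qquad W:=K_hU+\chi\,\Xi .
\]
By \eqref{Uder}, $W-U=O^*(h\rho^{-m-1})$. This gives the first estimate, and $W>0$ for small $h$.

Let $r\leq3$. The first two terms of $\Xi$ do not depend on $x$, and the others are $O(h^3)$. Hence $\Delta_h(\chi\Xi)=O(h)$. By \eqref{cons2}, $\Delta_hK_hU=-U^\sigma+O(h)$. Thus $\Delta_hW+W^\sigma=O(h)$.

For $r\geq2$ we have $W=U_\infty+\Psi-K_hw=U+\Psi-h^2Kw$. Recall that $-\Delta_0w=U_\infty^\sigma-U^\sigma$. If $r\geq3$ and $jh\leq1$, we can therefore write
\begin{align*}
\Delta_hW+W^\sigma={}&\big[\Delta_h(U_\infty+\Psi)+(U_\infty+\Psi)^\sigma\big]-\big[\Delta_hK_hw-\Delta_0w\big]+\big[W^\sigma-(U+\Psi)^\sigma\big]\\
&-\big[(U_\infty+\Psi)^\sigma-(U+\Psi)^\sigma-U_\infty^\sigma+U^\sigma\big].
\end{align*}
The first bracket is $O^*(hr^{-\gamma-3})$ by \eqref{resid}, and so is the second, by \eqref{cons2} and \eqref{Uder}. All the quantities raised to the power $\sigma$ are comparable to $r^{-m}$. So the third bracket is bounded by $Cr^{-2}h^2|D^2w|$. The fourth is a mixed second difference of $t\mapsto t^\sigma$, and is bounded by $Cr^{m-2}|\Psi|w$. Both are $O^*(hr^{-\gamma-3})$, and the second estimate follows.
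\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Let $Z_h:=K_hZ$. By Lemmas \ref{l:corr} and \ref{l:Z},
\[
|Z_h-Z|\leq Ch^2\rho^{-\gamma-2},\qquad|\Delta_hZ_h-\Delta_0Z|\leq Ch\rho^{-\gamma-3}.
\]
In particular $Z_h>0$ for small $h$. Define
\[
W_\pm:=W\pm MhZ_h,\qquad M:=\frac{2C_1}{c_0}.
\]
Since $\gamma>m+2$, Lemma \ref{l:W} gives
\begin{equation}\label{Wpm}
|W_\pm-U|\leq Ch\rho^{-m-\frac12}.
\end{equation}
So, for small $h$, every function $f$ with $W_-\leq f\leq W_+$ is positive and satisfies $|f^{\sigma-1}-U^{\sigma-1}|\leq Ch\rho^{-5/2}$. By Lemma \ref{l:Z}, for small $h$ and for all such $f$,
\begin{equation}\label{lin}
-\Delta_hZ_h-\sigma f^{\sigma-1}Z_h\geq(c_0-Ch)\rho^{-\gamma-\frac52}\geq\frac{c_0}2\rho^{-\gamma-\frac52}.
\end{equation}
By the mean value theorem, $W_\pm^\sigma-W^\sigma=\pm Mh\,\sigma f_\pm^{\sigma-1}Z_h$ with $W_-\leq f_\pm\leq W_+$. Hence \eqref{lin} and Lemma \ref{l:W} yield
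\[
\mp\big(\Delta_hW_\pm+W_\pm^\sigma\big)\geq\Big(\frac{Mc_0}2-C_1\Big)h\rho^{-\gamma-\frac52}=0 .
\]
By \eqref{resc}, the functions $u_\pm:=h^m[W_\pm]_h$ satisfy
\[
0<u_-\leq u_+,\qquad\Delta u_++u_+^\sigma\leq0\leq\Delta u_-+u_-^\sigma\quad\text{ in }V .
\]

The map
\[
\mathcal Tu(x):=\frac{\sum_{y\sim x}\omega_{xy}u(y)+\mu(x)u(x)^\sigma}{\sum_{y\sim x}\omega_{xy}}
\]
preserves the order of nonnegative functions, and $\mathcal Tu_-\geq u_-$, $\mathcal Tu_+\leq u_+$. So the iterates $\mathcal T^ku_-$ increase pointwise to a fixed point $u_h$ with $u_-\leq u_h\leq u_+$. This is a positive solution of \eqref{LE}, and \eqref{close} follows from \eqref{Wpm}.

It remains to prove stability. Let $\zeta:=[Z_h]_h>0$. By \eqref{lin} with $f=W_+$,
\[
-\Delta\zeta\geq\sigma u_+^{\sigma-1}\zeta\geq\sigma u_h^{\sigma-1}\zeta\quad\text{ in }V .
\]
For every finitely supported $\varphi$ we have
\[
(\nabla_{xy}\varphi)^2-\nabla_{xy}\zeta\,\nabla_{xy}\frac{\varphi^2}\zeta=\zeta(x)\zeta(y)\Big(\nabla_{xy}\frac\varphi\zeta\Big)^2\geq0 .
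\]
Multiplying by $\frac12\omega_{xy}$, summing, and using \eqref{ibp}, we conclude that
\[
\mathcal E(\varphi)\geq\sum_V\frac{-\Delta\zeta}\zeta\,\varphi^2\mu\geq\sigma\sum_Vu_h^{\sigma-1}\varphi^2\mu .
\]
Thus $u_h$ is stable.
\end{proof}

\end{document}
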